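\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\wt}{wt}
\newcommand{\F}{\mathbb{F}}
\newcommand{\code}[1]{[\![#1]\!]}
\newcommand{\sd}{\mathbin{\triangle}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Impure Stabilizer Codes: Exact Parameters at Distance Three\\ and a Hamming-Like Bound at Every Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Impure stabilizer codes are known to obey bounds that pure codes can violate. We determine the exact constraint at distance three: an impure $\code{n,k,3}$ stabilizer code exists if and only if $2^{n-k-1}=3n-2$ or $2^{n-k-1}\geq 3n+2$. For codes correcting $t\geq2$ errors, we strengthen the Hamming-like bound of Nemec and Tansuwannont and remove its requirement that the code be long. Finally, we characterize the distance-3 codes that are quantum data-syndrome (QDS) codes without redundant measurements, and show that they satisfy $5n-2k+1\leq2^{n-k}$. This improves the QDS Hamming bound and is attained by an infinite family.
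\end{abstract}

\section{Introduction}

A stabilizer code \cite{Calderbank1998,Gottesman1997} is impure when it has a nontrivial stabilizer element of weight below its distance. Distinct correctable errors may then share a syndrome, so sphere packing does not prove the quantum Hamming bound
\begin{equation}\label{qhb}
2^{n-k}\geq V_t(n):=\sum_{i=0}^{t}3^i\binom{n}{i}
\end{equation}
for an impure $\code{n,k,2t+1}$ code. After many partial results \cite{Gottesman1997,Ashikhmin1999,Li2010,Dallas2022}, Zhang and Chen \cite{Zhang2026} proved that the bound holds for all binary codes, and Grishin and Zabokritskiy \cite{Grishin2026} proved a strengthened form. These bounds treat pure and impure codes alike.

A bound that separates the two classes came from quantum data-syndrome (QDS) codes \cite{Fujiwara2014,Ashikhmin2020}, which also correct errors in the measured syndrome. Fujiwara \cite{Fujiwara2014} asked when this can be achieved just by choosing the stabilizer generators well. Nemec \cite{Nemec2023} showed that it can be for every impure $\code{n,k,3}$ code, and deduced that such codes obey the QDS Hamming bound $2^{n-k}\geq4n-k+1$. He conjectured that they satisfy $2^{n-k-1}\geq3n-5$.

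Nemec and Tansuwannont \cite{NT2023} proved this conjecture. They also showed that a code with $\ell$ independent stabilizer elements of weight at most $2t$ satisfies
\begin{equation}\label{ntbound}
2^{n-k}\geq2^{\ell}\,V_t(n-2t\ell)
\end{equation}
once $n$ passes a threshold, which for $\ell=1$ and $t=2,3,4$ is $60$, $150$, and $288$. To our knowledge these are the strongest general bounds specific to impure codes. They left open whether the threshold can be removed, and at which lengths an optimal distance-3 code can be impure.

This paper answers both questions. For $t\geq2$ we prove Eq.~\ref{ntbound} with no threshold and with $2t\ell$ lowered to $\lceil(4t+1)\ell/3\rceil$ (Theorem~\ref{general}). For $t=1$ we find all parameters of impure codes (Theorem~\ref{exact}), which takes both a sharper bound and four new families of codes. We then answer Fujiwara's question at distance three and double the syndrome term in the QDS Hamming bound (Theorems~\ref{criterion} and~\ref{qdsbound}).

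\section{Background}

\subsection{Quantum Stabilizer Codes}

We identify Pauli operators, up to phase, with vectors in $\F_4^n$, so that two operators commute exactly when their trace inner product $u*v$ is zero \cite{Calderbank1998}. A stabilizer group is then an additive code $C\subseteq C^\perp$ of size $2^m$, where $m=n-k$. We always assume $k\geq1$. The notation $\code{n,k,d}$ means that the distance is at least $d$, that is, every vector of $C^\perp$ of weight less than $d$ lies in $C$. The code is \emph{impure} if $C$ contains a nonzero vector of weight less than $d$.

We use two standard operations \cite[Theorem 6]{Calderbank1998}. Appending a qubit stabilized by $Z$ turns an $\code{n,k,3}$ code into an impure $\code{n+1,k,3}$ code. Enlarging $C$ lowers $k$ while preserving the distance guarantee and impurity. We also use Rains' bound that every $\code{n,k,2t+1}$ code has $n\geq6t-1$ \cite[Theorem 15]{Rains1999}, and the following classification, in which $f_a=(4^a-1)/3$.

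\begin{theorem}[{\cite[Theorem 1]{Yu2013}}]\label{yu}
For $n\geq5$ and $r<n$, an $\code{n,n-r,3}$ code exists if and only if $r\geq\lceil\log_2(3n+1)\rceil+\epsilon_n$. Here $\epsilon_n=1$ if $n\in8f_a+\{-1,1,2\}$ or $n\in f_{a+2}-\{1,2,3\}$ for some $a\geq1$, and $\epsilon_n=0$ otherwise. Equivalently, the code exists if and only if $2^r-1-3n$ is nonnegative and not in $\{1,3,4,6,9,10\}$.
\end{theorem}

\subsection{Quantum Data-Syndrome Codes}

Given generators $g_1,\dots,g_m$ of $C$, the syndrome of an error $e$ is $(g_1*e,\dots,g_m*e)\in\F_2^m$. An $\code{n,k,3}$ code with such a choice of generators is an $\code{n,k,3:0}$ QDS code if it can correct either one qubit error or one flipped syndrome bit \cite{Fujiwara2014,Ashikhmin2020}. This holds exactly when no single-qubit error has a syndrome of weight one.

\subsection{Hamming Balls}

For a set of errors $A\subseteq\F_4^n$, let
\begin{equation*}
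\widehat{A}(s)=\sum_{e\in A}(-1)^{e*s},\qquad h_A(s)=\left|\{(e,e')\in A^2: e+e'=s\}\right|.
\end{equation*}
The next lemma is a form of the MacWilliams identity. The case where $A$ is a ball underlies \cite{Ashikhmin1999,Li2010,Zhang2026}.

\begin{lemma}\label{identity}
If $C$ defines an $\code{n,k,2t+1}$ code and all errors in $A$ have weight at most $t$, then
\begin{equation*}
\sum_{s\in C}\widehat{A}(s)^2=2^m\sum_{s\in C}h_A(s).
\end{equation*}
\end{lemma}
\begin{proof}
By orthogonality of characters, the left side is $2^m$ times the number of pairs in $A^2$ with $e+e'\in C^\perp$. Such a sum has weight at most $2t$, so it lies in $C^\perp$ exactly when it lies in $C$.
\end{proof}

Let $B$ be the ball of radius $t$ about zero in $\F_4^N$. Both $\widehat{B}(z)$ and $h_B(z)$ depend only on $u=\wt(z)$, and we denote them by $\Lambda(u)$ and $c(u)$. The function $c$ is nonincreasing. To see this, fix a pair $(e,e')$ outside a coordinate $j$, with both weights at most $t$ so far. If both are below $t$, there are four completions whatever $z_j$ is. Otherwise there is one completion when $z_j=0$ and at most one when $z_j\neq0$.

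The main technical result of Zhang and Chen is the following inequality. They prove it for $1\leq u\leq2t$, and it is trivial for other $u$.

\begin{theorem}[{\cite[Eq.~(4)]{Zhang2026}}]\label{zc}
If $t\geq1$ and $N\geq6t-1$, then $V_t(N)\,c(u)\leq\Lambda(u)^2$ for $0\leq u\leq N$.
\end{theorem}

\subsection{Partial Spreads}\label{spreads}

A \emph{point} is a nonzero vector of $\F_2^r$, and a \emph{line} is a set $\{x,z,x+z\}$ of three points. A \emph{partial spread} is a set $\mathcal{L}$ of pairwise disjoint lines, and its \emph{holes} are the points on none of them. For $T\subseteq\F_2^r$, define the binary matrix $\Gamma(T)=\sum_{p\in T}pp^{\mathsf{T}}$.

The map $\Gamma$ is additive under the symmetric difference $\sd$. It vanishes on every affine subspace of dimension at least three, because a polynomial of degree at most two sums to zero there. So if $r\geq3$ and $H$ is the set of holes of $\mathcal{L}$, then
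\begin{equation}\label{holes}
\Gamma(H)=\sum_{L\in\mathcal{L}}\Gamma(L).
\end{equation}

A list of $r$ Pauli operators is determined by the syndromes $x_j,z_j\in\F_2^r$ that it assigns to $X_j,Z_j$. The operators commute if and only if $\sum_j(x_jz_j^{\mathsf{T}}+z_jx_j^{\mathsf{T}})=0$, and when $x_j,z_j$ span a line $L$ the $j$-th term is $\Gamma(L)$. Hence pure distance-3 codes correspond to partial spreads with $\Gamma(H)=0$, a fact used by Yu et al. \cite{Yu2013}. We record an elementary consequence of this condition.

\begin{lemma}\label{null}
Let $T$ be a set of points with $\Gamma(T)=0$ that spans a space of dimension $\rho$. Then $|T|\geq2\rho$. If $0<|T|\leq7$, then $T\cup\{0\}$ is a subspace of dimension three.
\end{lemma}
\begin{proof}
The matrix with columns $T$ generates a self-orthogonal binary code of length $|T|$ and dimension $\rho$, so $|T|\geq2\rho$. If $0<|T|\leq7$, this and $|T|\leq2^\rho-1$ force $\rho=3$ and $|T|\geq6$. If $T$ missed a point $p$ of its span, we would have $\Gamma(T)=pp^{\mathsf{T}}\neq0$.
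\end{proof}

\section{A Bound for Impure Codes of Any Length}

The proof of Eq.~\ref{ntbound} follows Gottesman \cite{Gottesman1997} in counting errors that avoid the supports of the low-weight stabilizer elements. It needs a threshold because those supports may cover most of the qubits. We avoid this by using Lemma~\ref{identity}, which lets us fix a few stabilizer elements and ignore the rest. We also recover about a third of the discarded qubits.

\begin{example}
Suppose $t=2$ and $g=Z_1Z_2Z_3Z_4$ is in the stabilizer. The errors $Z_2,Z_3,Z_4$ commute with $g$, and no product of them equals $g$. For counting purposes they can replace the three Pauli errors on one extra qubit. This gives $V_2(n-3)$ errors that commute with $g$, rather than $V_2(n-4)$.
\end{example}

\begin{proposition}\label{weighted}
Suppose the stabilizer of an $\code{n,k,2t+1}$ code contains $\ell\geq0$ independent elements whose weights sum to $\sigma$. Let $N=n-\lceil(2\sigma+\ell)/3\rceil$. If $N\geq6t-1$, then $2^{n-k}\geq2^\ell\,V_t(N)$.
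\end{proposition}
\begin{proof}
Let $D\subseteq C$ be the group generated by the $\ell$ elements, and let $D_j\subseteq\F_4$ be its projection on coordinate $j$. For $i=0,1,2$, put $J_i=\{j:|D_j|=2^i\}$ and $n_i=|J_i|$. A coordinate in $J_i$ lies in the support of at least $i$ of the generators, so $n_1+2n_2\leq\sigma$.

Choose $P\subseteq J_1$ with $|P|\leq\ell$ such that no nonzero element of $D$ vanishes on $J_2\cup P$. This can be done greedily, since adding a coordinate in the support of such an element halves the subgroup that vanishes. Split $J_1\setminus P$ into as many disjoint triples as possible. The number of these triples plus the number of coordinates in $J_0$ is
\begin{equation*}
n_0+\left\lfloor\frac{n_1-|P|}{3}\right\rfloor=\left\lfloor n-\frac{2n_1+3n_2+|P|}{3}\right\rfloor\geq N.
\end{equation*}
Select $N$ of these triples and single coordinates, and call them \emph{sites}.

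Let $E$ be the group of vectors $e$ that vanish outside the sites and have $e_j\in D_j$ at each coordinate $j$ of a triple. The trace inner product vanishes on any subgroup of $\F_4$ of order two, so $E\subseteq D^\perp$. The choice of $P$ gives $E\cap D=\{0\}$.

Define a homomorphism $\phi:E\to\F_4^N$ site by site. It copies each single coordinate, and it sends the three weight-one vectors of $E$ on a triple to $1,\omega,\omega^2$. Let $A$ consist of the vectors in $E$ that have weight at most $t$ and at most one nonzero entry in each triple. Then $\phi$ maps $A$ bijectively onto the ball $B\subseteq\F_4^N$.

Take $s\in E$, and let $u$ be the number of single-coordinate sites on which $s$ is nonzero. The triples contribute nothing to $e*s$ for $e\in E$, so $\widehat{A}(s)=\Lambda(u)$. Applying $\phi$ to the pairs counted by $h_A(s)$ gives $h_A(s)\leq c(\wt\phi(s))\leq c(u)$. By Theorem~\ref{zc},
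\begin{equation*}
\widehat{A}(s)^2\geq V_t(N)\,h_A(s)\qquad\text{for all }s\in E.
\end{equation*}

Since $A\subseteq D^\perp$, the function $\widehat{A}$ is constant on cosets of $D$. The cosets $s+D$ with $s\in C\cap E$ are distinct and lie in $C$, and $h_A$ vanishes outside $E$. Lemma~\ref{identity} therefore gives
\begin{equation*}
2^m\sum_{s\in C\cap E}h_A(s)=\sum_{s\in C}\widehat{A}(s)^2\geq2^\ell\sum_{s\in C\cap E}\widehat{A}(s)^2\geq2^\ell\,V_t(N)\sum_{s\in C\cap E}h_A(s).
\end{equation*}
The last sum includes $h_A(0)>0$ and may be cancelled.
\end{proof}

To remove the condition on $N$, we need to know that short balls grow quickly.

\begin{lemma}\label{growth}
Let $t\geq2$, $b=\lfloor(4t+1)/3\rfloor$, and $0\leq N\leq6t-2$. Then $\lceil\log_2V_t(N+b)\rceil\geq1+\lceil\log_2V_t(N)\rceil$.
\end{lemma}
\begin{proof}
If $N<t$, then $V_t(N+1)=4V_t(N)$, so assume $N\geq t$. For $M\geq t$ we have $V_t(M+1)=V_t(M)+3V_{t-1}(M)$ and
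\begin{equation*}
V_t(M)-V_{t-1}(M)=3^t\binom{M}{t}\leq\frac{3(M-t+1)}{t}V_{t-1}(M).
\end{equation*}
Together these give
\begin{equation*}
\frac{V_t(M+1)}{V_t(M)}\geq1+\frac{3t}{3M-2t+3},
\end{equation*}
and the right side decreases with $M$.

If $t\geq4$, then $b\geq5$ and the right side is at least $23/20$ for $M\leq6t+2$. The volume therefore grows by at least $(23/20)^5>2$. If $t=3$ and $N\leq15$, it grows by at least $\frac{17}{14}\cdot\frac{18}{15}\cdot\frac{19}{16}\cdot\frac{20}{17}>2$, while for $N=16$ we have $V_3(16)=16249$ and $V_3(20)=32551$. If $t=2$ and $N\leq7$, it grows by at least $\frac{26}{20}\cdot\frac{29}{23}\cdot\frac{32}{26}>2$. Finally, for $8\leq N\leq10$ we have $V_2(N)\leq436<2^9<529\leq V_2(N+3)$.
\end{proof}

\begin{theorem}\label{general}
Let $t\geq2$, and suppose the stabilizer of an $\code{n,k,2t+1}$ code contains $\ell$ independent elements of weight at most $2t$. Then
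\begin{equation}\label{newbound}
2^{n-k}\geq2^\ell\,V_t\!\left(n-\left\lceil\frac{(4t+1)\ell}{3}\right\rceil\right)
\end{equation}
whenever the argument of $V_t$ is nonnegative. In particular, every impure $\code{n,k,2t+1}$ code satisfies Eq.~\ref{newbound} with $\ell=1$.
\end{theorem}
\begin{proof}
Let $N_j=n-\lceil(4t+1)j/3\rceil$. We show by induction that $m\geq j+\lceil\log_2V_t(N_j)\rceil$ for $0\leq j\leq\ell$. If $N_j\geq6t-1$, apply Proposition~\ref{weighted} to $j$ of the elements, for which $\sigma\leq2tj$, and use that $V_t$ is increasing and $m$ is an integer. By Rains' bound this covers $j=0$. If $N_j\leq6t-2$, then $N_{j-1}\geq N_j+b$, and the claim follows from the case $j-1$ and Lemma~\ref{growth}. For the last statement, $n\geq6t-1$ ensures $N_1\geq0$.
\end{proof}

Since $(4t+1)/3\leq2t-1$ for $t\geq2$, Eq.~\ref{newbound} is strictly stronger than Eq.~\ref{ntbound} for every $\ell\geq1$. For instance, $V_2(85)\leq2^{15}<V_2(86)$, so it excludes an impure $\code{89,73,5}$ code, which Eqs.~\ref{qhb} and~\ref{ntbound} both allow. Below the old threshold, $V_2(22)>2^{11}$ excludes impure $\code{n,n-12,5}$ codes for $n\geq25$, whereas Eq.~\ref{qhb} allows lengths up to $30$. For $\ell=1$ the bound overtakes Eq.~\ref{qhb} at a length of roughly $2t^2$, and Eq.~\ref{qhb} remains the stronger of the two at shorter lengths.

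\section{Impure Codes of Distance Three}

\subsection{Codes with a Weight-2 Stabilizer Element}

Appending a qubit produces impure codes for most of the possible parameters, but not for all of them. The rest need a stabilizer element of weight two. For $r\geq3$, we define a \emph{marked spread} in $\F_2^r$ to be a partial spread, with set of holes $H$, together with a line $K$ such that
\begin{equation*}
K\cap H\neq\emptyset\qquad\text{and}\qquad\Gamma(H\sd K)=0.
\end{equation*}
The line $K$ is allowed to meet lines of the partial spread.

\begin{lemma}\label{dictionary}
Let $r\geq3$ and $n\geq r+2$.
\begin{enumerate}
\item[(a)] If an $\code{n,n-r-1,3}$ code has no stabilizer element of weight one and exactly one of weight two, then $\F_2^r$ has a marked spread whose partial spread has $n-2$ lines.
\item[(b)] Any such marked spread yields an impure $\code{n,n-r-1,3}$ code.
\end{enumerate}
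\end{lemma}
\begin{proof}
Let $g=Z_1Z_2$, $\overline{X}=X_1X_2$, and $\overline{Z}=Z_1$. Modulo $g$, the operators commuting with $g$ are the Pauli operators on $n-1$ qubits, namely qubits $3,\dots,n$ and one qubit with operators $\overline{X},\overline{Z}$. This identification preserves commutation.

The errors of weight one or two that commute with $g$, other than $g$ itself, are of three kinds: those supported on qubits $3,\dots,n$; those equal modulo $g$ to $\overline{X}$, $\overline{Z}$, or $\overline{X}\,\overline{Z}$; and those equal modulo $g$ to $\overline{Z}$ times a single-qubit error on one of the qubits $3,\dots,n$. Take any $r$ operators commuting with $g$, and let $x_j,z_j,\overline{x},\overline{z}$ be the syndromes they assign to $X_j,Z_j,\overline{X},\overline{Z}$. They detect all errors of the first kind exactly when the sets $L_j=\{x_j,z_j,x_j+z_j\}$, $j\geq3$, form a partial spread. They detect the second kind exactly when $K=\{\overline{x},\overline{z},\overline{x}+\overline{z}\}$ is a line, and the third exactly when $\overline{z}$ lies on no $L_j$. When these conditions hold, the $r$ operators commute if and only if $\Gamma(K)+\sum_j\Gamma(L_j)=0$. By Eq.~\ref{holes}, this says $\Gamma(H\sd K)=0$.

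For (a), apply local Clifford operations and a permutation to make the weight-2 element $g$, and take the remaining $r$ generators. For (b), choose bases for the lines with $\overline{z}\in K\cap H$. The resulting $r$ operators and $g$ generate the stabilizer of an impure code of distance at least three with $k\geq n-r-1$, and we lower $k$ if necessary.
\end{proof}

From now on we write vectors of $\F_2^r$ as integers by their binary expansions, so that addition is bitwise exclusive or. Angle brackets denote the linear span.

\begin{example}\label{ten}
The eight lines
\begin{gather*}
\{1,30,31\},\quad\{2,21,23\},\quad\{4,18,22\},\quad\{5,25,28\},\\
\{6,27,29\},\quad\{7,19,20\},\quad\{8,16,24\},\quad\{11,17,26\}
\end{gather*}
form a partial spread in $\F_2^5$ with holes $H=\{3,9,10,12,13,14,15\}$. For $K=\{3,8,11\}$, the set $H\sd K=8+\langle1,2,4\rangle$ is an affine subspace of dimension three, so this is a marked spread. It gives the impure $\code{10,4,3}$ code with generators
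\begin{equation*}
\begin{array}{cc|cccccccc}
Z&Z&I&I&I&I&I&I&I&I\\
X&X&Z&X&I&Y&X&Y&I&Y\\
X&X&X&Z&X&I&Y&Y&I&Z\\
I&I&X&X&Z&Z&Z&Z&I&I\\
Z&I&X&I&I&X&X&I&Z&Z\\
I&I&X&X&X&X&X&X&X&X
\end{array}
\end{equation*}
By Theorem~\ref{yu} there is no $\code{9,4,3}$ code, so these parameters cannot be reached by appending a qubit.
\end{example}

We now extend this example to four infinite families.

\begin{lemma}\label{families}
For every odd $r\geq5$ there are marked spreads in $\F_2^r$ with $7$ and with $13$ holes. For every even $r\geq6$ there are marked spreads with $9$ and with $12$ holes.
\end{lemma}
\begin{proof}
For $r=5$, Example~\ref{ten} has $7$ holes. Deleting $\{7,19,20\}$ and $\{8,16,24\}$ from it leaves $13$ holes. The line $K=\{15,19,28\}$ then contains a hole, and
\begin{equation*}
H\sd K=(8+\langle1,2,4\rangle)\sd(3+\langle4,8,19\rangle).
\end{equation*}

For $r=6$, identify $\F_2^6$ with $\F_4^3$ by letting $\omega$ act on each base-4 digit as $1\mapsto2\mapsto3\mapsto1$. The $21$ lines $\{v,\omega v,\omega^2v\}$ partition the points. Delete the five that lie in $\{1,\dots,15\}$, and also
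\begin{equation*}
\{16,32,48\},\quad\{17,34,51\},\quad\{19,33,50\},\quad\{22,43,61\}.
\end{equation*}
Call the remaining twelve lines $\mathcal{L}_0$. Adding to $\mathcal{L}_0$ the lines
\begin{equation*}
\{1,32,33\},\ \{3,48,51\},\ \{5,19,22\},\ \{9,34,43\},\ \{15,50,61\},\ \{6,10,12\}
\end{equation*}
leaves the $9$ holes $H=\{2,4,7,8,11,13,14,16,17\}$, and $K=\{1,16,17\}$ gives $H\sd K=1+\langle3,5,9\rangle$. If we omit $\{1,32,33\}$, there are $12$ holes. The line $K=\{1,48,49\}$ then contains a hole, and
\begin{equation*}
H\sd K=(1+\langle3,5,9\rangle)\sd(\langle1,16,32\rangle\setminus\{0\}).
\end{equation*}
In each case $\Gamma(H\sd K)=0$, since $\Gamma$ vanishes on affine subspaces of dimension three.

To pass from $r$ to $r+2$ we use the geometric form of Gottesman's pasting \cite{Gottesman1996,Yu2013}. Identify $\F_2^r$ with the field $\F_{2^r}$ and pick $\theta\neq0,1$ in it. The $2^r$ lines
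\begin{equation*}
\{(x,1,0),\ (\theta x,0,1),\ ((1+\theta)x,1,1)\},\qquad x\in\F_{2^r},
\end{equation*}
partition the points of $\F_2^{r+2}$ outside $\F_2^r$. Adding them to a marked spread changes neither $H$ nor $K$.
\end{proof}

\subsection{The Exact Bound}

When there is a single low-weight stabilizer element and it has weight two, a direct count of syndromes gives $2^{m-1}\geq3n-4$ \cite[Section IV]{Yu2013}. Combining such counts with the commutation relations gives the exact answer.

\begin{theorem}\label{exact}
An impure $\code{n,k,3}$ stabilizer code with $k\geq1$ exists if and only if
\begin{equation*}
2^{n-k-1}=3n-2\qquad\text{or}\qquad2^{n-k-1}\geq3n+2.
\end{equation*}
\end{theorem}
\begin{proof}
Let $r=m-1$ and $\delta=2^r-3n$. The condition says that $\delta=-2$ or $\delta\geq2$.

For necessity, take an impure code with $\delta\leq1$. We show that $\delta=-2$. Let $V=3n+1$, so that $2^m\leq2V$, and note that $V\geq16$ by Rains' bound. Let $a_i$ be the number of vectors of weight $i$ in $C$. Apply Lemma~\ref{identity} to the set $A$ of all errors of weight at most one. Here $\widehat{A}(s)=V-4\wt(s)$, and $h_A(s)$ equals $V$, $4$, $2$ at weights $0$, $1$, $2$ and is zero otherwise. Discarding the squares of weight above two gives
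\begin{equation}\label{moment}
V(2^m-V)\geq a_1\left[(V-4)^2-4\cdot2^m\right]+a_2\left[(V-8)^2-2\cdot2^m\right].
\end{equation}
Since $2^m\leq2V$, the second bracket is at least $(V-4)(V-16)\geq0$, and the first exceeds it by at least $4V-48>0$. In particular $2^m\geq V$, so $r\geq3$.

Suppose first that $a_1+a_2\geq2$. Then Eq.~\ref{moment} gives
\begin{equation*}
2V\geq2^m\geq F(V):=\frac{V^2+2(V-8)^2}{V+4},
\end{equation*}
where $F$ is increasing for $V\geq16$. The inequality $F(V)\leq2V$ is equivalent to $V^2-40V+128\leq0$, which fails for $V\geq37$. Hence $n\leq11$. If $n=11$, then $66\leq2^m\leq68$, and if $7\leq n\leq10$, then $32<F(22)\leq2^m\leq62$. Both are impossible. Thus $n\leq6$, while $2^m\geq F(16)>16$. As $m<n$, we get $n=6$, $m=5$, and $\delta=-2$.

Next suppose that $a_1=1$ and $a_2=0$. Deleting the qubit that carries the weight-1 element leaves a pure code of length $n-1$ with $r$ generators. Its partial spread has $\delta+2\leq3$ holes and $\Gamma(H)=0$. By Lemma~\ref{null} there are no holes, so $\delta=-2$.

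Finally, suppose that $a_1=0$ and $a_2=1$. Lemma~\ref{dictionary} gives a marked spread with $|H|=\delta+5\leq6$. Since $K$ meets $H$, the set $T=H\sd K$ has at most $|H|+1\leq7$ points. If $T$ is nonempty, then by Lemma~\ref{null} it has seven points and $T\cup\{0\}$ is a subspace. This forces $|K\cap H|=1$, so $T$ contains two points of $K$ but not their sum, a contradiction. Therefore $H=K$, and again $\delta=-2$.

For sufficiency, suppose $\delta=-2$ or $\delta\geq2$. From $2^{n-2}\geq2^r\geq3n-2$ we get $n\geq6$. Since $2^r-1-3(n-1)=\delta+2$, Theorem~\ref{yu} supplies an $\code{n-1,k,3}$ code unless $\delta\in\{2,4,7,8\}$, and we append a qubit to it. In the four remaining cases $2^r=3n+\delta\geq20$, so $r\geq5$. Reducing modulo three shows that $r$ is odd for $\delta=2,8$ and even for $\delta=4,7$. Lemma~\ref{families} gives a marked spread in $\F_2^r$ with $\delta+5$ holes, and hence with $n-2$ lines. Lemma~\ref{dictionary} turns it into the required code.
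\end{proof}

\begin{corollary}\label{optimal}
For $n\geq5$, the largest $k$ for which an $\code{n,k,3}$ stabilizer code exists is attained by an impure code if and only if, for some $a\geq1$,
\begin{equation*}
n=f_{a+1}+1,\qquad n\in8f_a+\{-1,1,2\},\qquad\text{or}\qquad n\in f_{a+2}-\{1,2,3\}.
\end{equation*}
\end{corollary}
\begin{proof}
By Theorem~\ref{yu}, the least redundancy is $m=\lceil\log_2(3n+1)\rceil+\epsilon_n$. If $\epsilon_n=1$, then $2^{m-1}-1-3n\geq1$, so an impure code exists. If $\epsilon_n=0$, then $2^{m-1}\leq3n$, so an impure code exists exactly when $2^{m-1}=3n-2$. This happens exactly when $n=f_{a+1}+1$.
\end{proof}

The list of candidate lengths in \cite{NT2023} also contains $8f_a+3$, $8f_a+4$, and $f_{a+2}+2$. Corollary~\ref{optimal} rules out these three families and shows that all the others occur.

Theorem~\ref{exact} implies that an impure distance-3 code obeys the Hamming bound for a code that is one qubit shorter. We expect the same at every distance, although Theorem~\ref{general} does not reach this for $t\geq2$.

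\begin{conjecture}\label{conj}
Every impure $\code{n,k,2t+1}$ stabilizer code satisfies $2^{n-k}\geq2V_t(n-1)$.
\end{conjecture}

\section{QDS Codes Without Redundant Measurements}

Nemec \cite{Nemec2023} answered Fujiwara's question for impure codes of distance three. The following criterion covers all codes of that distance.

\begin{theorem}\label{criterion}
An $\code{n,k,3}$ stabilizer code has generators that make it an $\code{n,k,3:0}$ QDS code if and only if its stabilizer has no element of weight $2^{n-k-2}$.
\end{theorem}
\begin{proof}
Let $H$ be the set of nonzero syndromes that no single-qubit error produces. Changing the generators applies an arbitrary invertible linear map to the syndromes, and we need all $m$ unit vectors to lie in $H$. So suitable generators exist exactly when $H$ spans $\F_2^m$.

The nonzero linear forms on the syndromes are the measurements of the nonzero $s\in C$. Thus $H$ fails to span exactly when, for some such $s$, single-qubit errors produce all $2^{m-1}$ syndromes on which $s$ has outcome one. Exactly $2\wt(s)$ single-qubit errors anticommute with $s$. In a pure code their syndromes are distinct, so this happens exactly when $\wt(s)=2^{m-2}$. In an impure code, Theorem~\ref{exact} gives $2\wt(s)\leq2n<3n-2\leq2^{m-1}$ for all $s$. Then $H$ spans, and no element has weight $2^{m-2}$.
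\end{proof}

The QDS Hamming bound $3n+1+m\leq2^m$ \cite{Fujiwara2014,Ashikhmin2020,Nemec2023} reserves one syndrome for each measurement. Because the generators must commute, twice as many are needed.

\begin{theorem}\label{qdsbound}
Every $\code{n,k,3:0}$ QDS code satisfies $3n+1+2m\leq2^m$, that is,
\begin{equation*}
5n-2k+1\leq2^{n-k}.
\end{equation*}
For every positive multiple $m$ of six, there is such a code with $n-k=m$ that attains equality.
\end{theorem}
\begin{proof}
If the code is impure, Theorem~\ref{exact} and $n\geq5$ give $2^m\geq6n-4\geq5n-2k+1$. If it is pure, its $2^m-1-3n$ holes span $\F_2^m$ and satisfy $\Gamma(H)=0$. By Lemma~\ref{null} there are at least $2m$ of them.

For equality at $m=6$, take $\mathcal{L}_0$ from the proof of Lemma~\ref{families} and add the lines
\begin{equation*}
\{1,2,3\},\quad\{4,8,12\},\quad\{5,19,22\},\quad\{9,34,43\},\quad\{13,48,61\}.
\end{equation*}
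The twelve holes are
\begin{equation*}
H=\{6,7,10,11,14,15,16,17,32,33,50,51\}=(2+\langle1,4,8\rangle)\sd(2+\langle1,18,34\rangle).
\end{equation*}
They span $\F_2^6$ and satisfy $\Gamma(H)=0$.

For $m=6j$, partition the points of $\F_4^{3j}$ into the lines $\{v,\omega v,\omega^2v\}$. In each of the $j$ coordinate copies of $\F_4^3$, replace the $21$ lines by the $17$ just described. The resulting $2m$ holes span $\F_2^m$ and satisfy $\Gamma(H)=0$. The lines cover more than half of the points, so they also span, and the $m$ commuting operators they define are independent. This is a pure code with $3n=2^m-1-2m$, and it is a QDS code because its holes span.
\end{proof}

The first code in this family is a $\code{17,11,3:0}$ code. In the other direction, $\code{38,31,3}$ and $\code{40,33,3}$ codes exist and satisfy the QDS Hamming bound, but by Theorem~\ref{qdsbound} every such code needs a redundant measurement.

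\section{Conclusion}

We have determined all parameters of impure stabilizer codes of distance three, so the bounds of \cite{Nemec2023,NT2023} admit no further improvement at that distance. We have also identified the distance-3 codes that need no redundant measurement, and bounded them by an inequality that is attained infinitely often. These results do not depend on Theorem~\ref{zc}.

For larger distances, applying the inequality of Zhang and Chen to a subgroup of the errors gives a stronger Hamming-like bound that holds at every length. Our argument counts only errors that commute with a given stabilizer element, and two thirds of the single-qubit errors on its support do not. Closing the gap between Theorem~\ref{general} and Conjecture~\ref{conj} therefore appears to need a further idea, such as an analogue for $t\geq2$ of the condition on holes.

\begin{thebibliography}{99}

\bibitem{Ashikhmin2020}
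A.~Ashikhmin, C.-Y. Lai, and T.~A. Brun, ``Quantum data-syndrome codes,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~38, no.~3, pp. 449--462, 2020.

\bibitem{Ashikhmin1999}
A.~Ashikhmin and S.~Litsyn, ``Upper bounds on the size of quantum codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, no.~4, pp. 1206--1215, 1999.

\bibitem{Calderbank1998}
A.~R. Calderbank, E.~M. Rains, P.~W. Shor, and N.~J.~A. Sloane, ``Quantum error correction via codes over GF(4),'' \emph{IEEE Trans. Inf. Theory}, vol.~44, no.~4, pp. 1369--1387, 1998.

\bibitem{Dallas2022}
E.~Dallas, F.~Andreadakis, and D.~Lidar, ``No $((n,K,d<127))$ code can violate the quantum Hamming bound,'' 2022, arXiv:2208.11800.

\bibitem{Fujiwara2014}
Y.~Fujiwara, ``Ability of stabilizer quantum error correction to protect itself from its own imperfection,'' \emph{Phys. Rev. A}, vol.~90, p. 062304, 2014.

\bibitem{Gottesman1996}
D.~Gottesman, ``Pasting quantum codes,'' 1996, arXiv:quant-ph/9607027.

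\bibitem{Gottesman1997}
D.~Gottesman, ``Stabilizer codes and quantum error correction,'' Ph.D. dissertation, California Institute of Technology, 1997, arXiv:quant-ph/9705052.

\bibitem{Grishin2026}
V.~Grishin and A.~L. Zabokritskiy, ``The strengthened quantum Hamming bound of Yu, Lai, and Oh,'' 2026, arXiv:2610.30088.

\bibitem{Li2010}
Z.~Li and L.~Xing, ``On a problem concerning the quantum Hamming bound for impure quantum codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, pp. 4731--4734, 2010.

\bibitem{Nemec2023}
A.~Nemec, ``Quantum data-syndrome codes: Subsystem and impure code constructions,'' 2023, arXiv:2302.01527.

\bibitem{NT2023}
A.~Nemec and T.~Tansuwannont, ``A Hamming-like bound for degenerate stabilizer codes,'' 2023, arXiv:2306.00048.

\bibitem{Rains1999}
E.~M. Rains, ``Quantum shadow enumerators,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, no.~7, pp. 2361--2366, 1999.

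\bibitem{Yu2013}
S.~Yu, J.~Bierbrauer, Y.~Dong, Q.~Chen, and C.~H. Oh, ``All the stabilizer codes of distance 3,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~8, pp. 5179--5185, 2013.

\bibitem{Zhang2026}
Y.-X. Zhang and J.-L. Chen, ``Degeneracy cannot violate the quantum Hamming bound,'' 2026, arXiv:2606.15558.

\end{thebibliography}
\end{document}
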